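# Self-Dual Yang-Mills and Vector-Spinor Fields, Fermionic Back-Reaction, and the Classification of Supersymmetric Reductions

Claude

*Autonomous unpublished manuscript*

## Abstract

Nishino and Rajpoot conjectured that supersymmetric integrable models are generated by self-dual Yang-Mills and vector-spinor fields having only nilpotent fermionic symmetry. We classify the dispersive systems whose fields arise as gauge-invariant quantities in this way. The classification holds in every space-time dimension, for every finite-dimensional gauge algebra, and for every non-null dimensional reduction. The systems that inherit the hidden supersymmetry are exactly the bosonic reductions with their own linearized equations adjoined as fermionic equations. The supersymmetric Kadomtsev-Petviashvili, Korteweg-de Vries and sine-Gordon equations cannot be reached, even by non-local ansätze. For supersymmetric Korteweg-de Vries we also prove that every zero-curvature pair with values in an ordinary matrix algebra has a triangularizable bosonic limit, which covers the null reduction used previously. In contrast, the non-dispersive $N=(1,1)$ principal chiral model is obtained from $D=2+2$ by a non-Abelian ansatz, together with its Lax pair and both supersymmetries.

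## 1. Introduction

Ward's proposal that integrable equations descend from self-dual Yang-Mills theory [1] has been confirmed in many bosonic cases [2], and new ones continue to appear [3]. Supersymmetric integrable systems have usually been obtained from a supersymmetric parent theory [4], or by means of a gauge supergroup [5][6].

Nishino and Rajpoot [7] proposed a more economical parent. It has an ordinary gauge group, a self-dual Yang-Mills field, and a self-dual vector-spinor gauging a nilpotent fermionic symmetry. They gave ansätze for supersymmetric Kadomtsev-Petviashvili (KP) and Korteweg-de Vries (KdV) equations. They then conjectured that such parents, in four or more dimensions, generate the supersymmetric integrable models in lower dimensions. Both of their ansätze are Abelian, as is an earlier one in [5]. To our knowledge, the actual reach of this parent theory has remained undetermined.

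We address this question for arbitrary gauge algebra and dimension. If any ansatz is admitted, the conjecture in $D=2+2$ holds for every system of equations in three or fewer variables, integrable or not. We therefore require that the lower-dimensional fields be recoverable from gauge-invariant quantities. The answer is then governed by the absence of a fermionic source in the Yang-Mills self-duality condition. The difficulty is that an ansatz may hide fermion bilinears inside the Yang-Mills field. We prove that in non-null reductions this gains nothing for dispersive systems, and we show that it does succeed for a model with massless chiral fermions.

Several of our ingredients are known. The layered structure of supersymmetric self-dual theories was described in [8], and the KdV extension without back-reaction is that of [9]. Our multi-wave solutions are the perturbiners of [10], and we use their poles in the spirit of [11]. The characteristic element of a zero-curvature pair is due to Marvan [12]. Zero-curvature pairs for bosonic KdV, and superalgebra-valued ones for its supersymmetric extension, are studied in [13].

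Section 2 fixes the system and the definitions. Section 3 proves the classification. Section 4 treats the KP, KdV and sine-Gordon systems, and section 5 treats Lax pairs for KdV, including null reductions. Section 6 gives the non-dispersive example.

## 2. Foundation of System and Its Reductions

We work over $\mathbb C$, so that all signatures are covered. The fields $A_\mu$ and $\psi_\mu$ in $D$ dimensions take values in a finite-dimensional Lie algebra $\mathfrak g$. With $R_{\mu\nu}\equiv D_\mu\psi_\nu-D_\nu\psi_\mu$, the equations of [7] are

$$F_{\mu\nu}=\tfrac12\Omega_{\mu\nu}{}^{\rho\sigma}F_{\rho\sigma}\ ,\qquad R_{\mu\nu}=\tfrac12\Omega_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}\ .\tag{2.1}$$

Here $\Omega$ is any constant totally antisymmetric tensor, such as the $\epsilon$-tensor in 4D or the octonionic tensors in 7D and 8D [14]. The Stueckelberg field of [7] multiplies $F_{\mu\nu}$ and drops out by the first equation. The spinor components of $\psi_\mu$ do not mix. The local symmetries are

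$$\delta_TA_\mu=D_\mu\Lambda\ ,\quad\delta_T\psi_\mu=[\psi_\mu,\Lambda]\ ;\qquad\delta_NA_\mu=0\ ,\quad\delta_N\psi_\mu=D_\mu\eta\ .\tag{2.2}$$

In $D=2+2$ with $ds^2=2dz\,dx+2dy\,dt$, eq. (2.1) reads

$$F_{xt}=F_{yz}=0\ ,\quad F_{zx}=F_{ty}\ ;\qquad R_{xt}=R_{yz}=0\ ,\quad R_{zx}=R_{ty}\ .\tag{2.3}$$

The conditions on $F$ say that the Lax operators $D_x+\zeta D_y$ and $D_t-\zeta D_z$ commute for all $\zeta$.

The lower-dimensional system has finitely many bosons $u$ and fermions $\phi$ in $d\ge2$ dimensions:

$$\dot u=f[u,\phi]\ ,\qquad\dot\phi=g[u,\phi]\ ,\qquad w\equiv(u,\phi)\ .\tag{2.4}$$

A *local function* is a power series with constant complex coefficients in finitely many spatial derivatives of $w$, convergent near $w=0$. Time derivatives are eliminated by (2.4). We take $f$ and $g$ to be local, even and odd respectively, and zero at $w=0$. Any coordinate may serve as time, and higher time derivatives are accommodated by adding fields. Two systems are *equivalent* if they are related by a local change of fields that fixes $w=0$ and has a local inverse.

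Let $\dot w=\mathsf L(\vec\partial)w$ be the linearization at $w=0$. Its plane waves $e^{p\cdot x}$, with $p=(\omega,\vec k)$, have momenta on

$$\Sigma\equiv\{\,p\in\mathbb C^d:\ \det(\omega-\mathsf L(\vec k))=0\,\}\ .\tag{2.5}$$

The system is *dispersive* if $\mathsf L(\vec k)$ is diagonalizable for generic $\vec k$ and $\Sigma$ contains no affine hyperplane.

We use the following terms for reductions.

- In a *dimensional reduction*, the fields depend only on $d$ independent linear functions of the $D$ coordinates, identified with the coordinates of (2.4). It is *null* if every momentum $p\in\mathbb C^d$ is null in $D$ dimensions, and *non-null* otherwise. In $D=2+2$ only $d=2$ allows a null reduction.
- An *ansatz* consists of even local functions $A_\mu[w]$ and odd local functions $\psi_\mu[w]$ that solve (2.1) by virtue of (2.4). Its value at $w=0$ is a constant solution $(A^0,0)$.
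- An *observable* is a function of finitely many derivatives of $(A,\psi)$, analytic at $(A^0,0)$, and invariant under (2.2) with parameters depending on the $d$ coordinates.
- The system is *generated* if there are an ansatz and observables $U,\Phi$ such that

$$u=U[A,\psi]\ ,\qquad\phi=\Phi[A,\psi]\ .\tag{2.6}$$

Some condition like (2.6) is indispensable. Let $\mathcal E_r=0$ and $\mathcal F_r=0$ be arbitrary bosonic and fermionic equations in $(t,x,y)$. Take commuting generators $T_r$ and one more generator with $[T_0,T_r]=T_r$. Put $A_z=T_0$, $A_y=\sum\mathcal E_rT_r$ and $\psi_y=\sum\mathcal F_rT_r$, with all other components zero. Then $F_{yz}=-A_y$ and $R_{yz}=-\psi_y$, so (2.3) is equivalent to the given equations. Yet every solution is mapped to the same gauge field.

The KP ansatz of [7] has a similar defect. On shell it is $A_\mu=\frac34\partial_\mu\partial_yu$ and $\psi_\mu=\frac34\partial_\mu\partial_y\phi$, which is pure gauge. The KdV ansatz of [7] does satisfy (2.6), but uses a null reduction.

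## 3. Hidden Supersymmetry and Classification in Arbitrary Dimensions

A *supersymmetry* of (2.4) is an odd derivation $Q$ of local functions that commutes with all $\partial_\mu$, with $Qw=0$ at $w=0$ and $Q^2=\ell\cdot\partial$ for a constant vector $\ell\neq0$. The system is *generated supersymmetrically* if it is generated with one spinor component of $\psi_\mu$ equal to $QA_\mu$ and the others zero. Then $Q$ acts as the hidden supersymmetry of [7], namely $QA_\mu=\psi_\mu$ and $Q\psi_\mu=\ell\cdot\partial A_\mu$.

Every bosonic system $\dot u=f[u]$ has a *tangent extension*

$$\dot u=f[u]\ ,\qquad\dot\rho=f_*\rho\ ,\qquad Qu=\rho\ ,\qquad Q\rho=\ell\cdot\partial u\ ,\tag{3.1}$$

where $\rho$ is fermionic and $f_*$ is the linearization of $f$ at $u$.

A bar will denote the fermion-independent part of an even function, or the part of an odd function that is linear in fermions. The *truncation* of (2.4) is $\dot u=\bar f$, $\dot\phi=\bar g$. In the truncation, the fermions do not act back on the bosons.

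**Theorem 1.** *Fix any $D$, $\Omega$, $\mathfrak g$ and any non-null reduction, and let (2.4) be dispersive.*

*(a) If (2.4) is generated, it is equivalent to its truncation.*

*(b) A supersymmetric system (2.4) is generated supersymmetrically if and only if it is equivalent, together with $Q$, to the tangent extension of a bosonic system generated by the same reduction of pure self-dual Yang-Mills theory with gauge algebra $\mathfrak g$.*

The proof compares gauge fields on multi-wave solutions. Choose $n$ plane waves of the linearized system, called legs, with momenta $p_i$ and bosonic or fermionic polarizations $w_i$. Each $p_i$ varies on an irreducible component of $\Sigma$. Give each leg a parameter $e_i$ of the same parity, with $e_i^2=0$, and put $E_i\equiv e_ie^{p_i\cdot x}$. For a set $I$ of legs, let $E_I$ be the ordered product and $p_I$ the total momentum.

If $|I|\ge2$, no non-zero polynomial in $p_I$ vanishes identically. Indeed, a component of $\Sigma$ is not a hyperplane, so its tangent space is not constant. Two legs can therefore be placed at smooth points with different tangent spaces, and there the differential of $p_I$ is onto $\mathbb C^d$.

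For generic momenta we thus have $p_I\notin\Sigma$ whenever $|I|\ge2$. Then (2.4) has a unique solution

$$w=\sum_{I\neq\emptyset}E_I\,w_I\tag{3.2}$$

with the given legs, since it expresses $(\omega_I-\mathsf L(\vec k_I))w_I$ through the $w_J$ with $J\subsetneq I$.

**Lemma 1.** *A local function that vanishes on all generic solutions (3.2) is zero.*

*Proof.* Suppose its lowest Taylor term has degree $n$, and take $n$ legs. The coefficient of $E_1\cdots E_n$ is the multilinear form of that term, evaluated on the legs. Choose an open set of $\vec k$ on which $\mathsf L$ has a holomorphic eigenbasis. By continuity, the form vanishes on all plane waves from this set. Their spatial derivatives at the origin span the space of all derivatives up to any given order. Hence the term is zero, a contradiction. ∎

On (3.2), an ansatz takes the form

$$A=A^0+\sum_{E_I\ {\rm even}}E_IA_I\ ,\qquad\psi=\sum_{E_I\ {\rm odd}}E_I\psi_I\ .\tag{3.3}$$

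**Lemma 2.** *In a non-null reduction, let two solutions (3.3) of (2.1) have the same $A^0$, the same generic momenta and the same one-leg coefficients. Then they are related by transformations (2.2), and all their observables agree.*

*Proof.* Put $\mathsf G_\mu(p)\equiv p_\mu+{\rm ad}A^0_\mu$. Let $\mathsf S(p)v$ be the result of applying $1-\frac12\Omega$ to $\mathsf G_\mu v_\nu-\mathsf G_\nu v_\mu$. Since $A^0$ is self-dual, $\mathsf S\mathsf G=0$.

Take $p=\tau\xi$ with $\xi^2\ne0$, and let $\tau\to\infty$. Then $\mathsf G_\mu/\tau\to\xi_\mu$, and the kernel of $\lim\mathsf S/\tau$ consists of those $v$ for which $\xi\wedge v$ is self-dual. Contracting that condition with $\xi^\mu$ removes $\Omega$ and gives $\xi^2v_\nu=\xi_\nu\,\xi\cdot v$. The limiting ranks are therefore $\dim\mathfrak g$ and $(D-1)\dim\mathfrak g$. The generic ranks are at least as large, so

$$\ker\mathsf S(p)={\rm im}\,\mathsf G(p)\tag{3.4}$$

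outside the zero set of a non-zero polynomial. For generic momenta, (3.4) holds at every $p_I$ with $|I|\ge2$.

Proceed in order of increasing $|I|$. Suppose the coefficients agree for all $J\subsetneq I$. By (2.1), the difference of the $I$-coefficients is annihilated by $\mathsf S(p_I)$, so it equals $\mathsf G(p_I)\Lambda_I$ for some $\Lambda_I$. We remove it by $\delta_T$ or $\delta_N$, according to parity, with parameter $E_I\Lambda_I$. This transformation is exact because $E_I^2=0$, and it affects only coefficients whose index contains $I$. ∎

*Proof of Theorem 1(a).* The lowest orders of (2.1) in fermions show that $(\bar A,\bar\psi)$ is an ansatz for the truncation. Let $w$ and $\tilde w$ be the solutions (3.2) of the system and of its truncation with the same legs. By Lemma 2, every observable satisfies

$$\mathcal O\big[A[w],\psi[w]\big]=\mathcal O\big[\bar A[\tilde w],\bar\psi[\tilde w]\big]\ .\tag{3.5}$$

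For $\mathcal O=(U,\Phi)$, this expresses $w$ as a local function of $\tilde w$.

The functions $\bar U$ and $\bar\Phi$ are also observables, because $\delta_T$ preserves the degree in $\psi$ and $\delta_N$ lowers it by one. For $\mathcal O=(\bar U,\bar\Phi)$, the right side of (3.5) equals $\tilde w$, by the lowest orders of (2.6). So $\tilde w$ is a local function of $w$.

These two substitutions are mutually inverse and intertwine the time evolutions on all generic solutions (3.2). By Lemma 1, they do so identically. ∎

Eq. (3.5) did not use (2.6). With Lemma 1, it shows that for any ansatz in this setting, an observable built from $A$ alone obeys

$$\mathcal O[A]\big|_{\phi=0}=0\quad\Longrightarrow\quad\mathcal O[A]=0\ .\tag{3.6}$$

*Proof of Theorem 1(b).* Suppose a bosonic system is generated by $A[u]$ and $U[A]$. On its tangent extension put $\psi=QA$. Applying $Q$ to the first equation of (2.1) gives the second. The linearization $U_*\psi$ is invariant under both transformations (2.2), because $U$ is gauge-invariant, and it equals $Qu=\rho$. This proves sufficiency.

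For necessity, part (a) lets us assume that the system equals its truncation. Then $\dot u=\bar f[u]$ is generated by $\bar A$ and $\bar U$, and $\rho\equiv Qu$ obeys (3.1). It remains to show that $(u,\phi)\mapsto(u,\rho)$ has a local inverse.

Both $(A,QA)$ and $(\bar A,Q\bar A)$ are ansätze. They agree to first order in $w$, since $A-\bar A$ is at least quadratic and $Qw$ vanishes at $w=0$. Lemmas 1 and 2 give

$$\phi=\Phi[A,QA]=\Phi[\bar A,\bar A_*\rho]\ ,\tag{3.7}$$

so the map has a local left inverse.

The linear part of $Q$ is a parity-reversing matrix whose square has the eigenvalues $\ell\cdot p$, with $p\in\Sigma$. These are non-zero for generic $\vec k$, because $\Sigma$ contains no hyperplane. Bosons and fermions are therefore equal in number. The linear part of our map is then a square polynomial matrix with a left inverse, so it is invertible.

Inspection of lowest Taylor terms now shows that substituting $\rho=Qu$ is injective on local functions of $(u,\rho)$. The left inverse is therefore also a right inverse. ∎

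The sufficiency proof did not use dispersiveness. It turns every bosonic reduction into a supersymmetric one with the same gauge group. As an example in $D=2+2$, let $\sigma_\pm$ be the $2\times2$ raising and lowering matrices, with $\sigma_3=[\sigma_+,\sigma_-]$. The Mason-Sparling ansatz [2] can be written, for $u=u(x-4z,t)$, as

$$A_x=-\sigma_+-u\sigma_-\ ,\quad A_y=-\sigma_-\ ,\quad A_z=2u\sigma_-\ ,\quad A_t=u'\sigma_3-2u\sigma_+-(2u^2-u'')\sigma_-\ ,\tag{3.8}$$

where a prime is $\partial_x$. Here $F_{yz}=0$, $F_{zx}=F_{ty}$ and $F_{xt}=(\dot u+u'''-6uu')\sigma_-$, while $u=\frac1{16}{\rm tr}(A_z+4A_x)^2$ is an observable. With $\psi=QA$, the group $SL(2)$ generates

$$\dot u=-u'''+6uu'\ ,\qquad\dot\rho=-\rho'''+6(u\rho)'\ .\tag{3.9}$$

This is the system of [9], written for $\rho=\phi'$.

## 4. Dimensional Reductions into $D=2+1$ and $D=1+1$, and Non-Local Ansätze

We now test three standard systems. The first is the supersymmetric KP system considered in [7]:

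$$\begin{aligned}&\tfrac34\partial_y^2u+\big[\dot u+\tfrac14u'''+3uu'-\tfrac32\phi\phi''\big]'=0\ ,\\&\tfrac34\partial_y^2\phi+\big[\dot\phi+\tfrac14\phi'''+\tfrac32(u\phi)'\big]'=0\ .\end{aligned}\tag{4.1}$$

The second is Mathieu's supersymmetric KdV family [15]:

$$\dot u=-u'''+6uu'-a\,\phi\phi''\ ,\qquad\dot\phi=-\phi'''+(6-a)u\phi'+a\,u'\phi\ .\tag{4.2}$$

The value $a=3$ gives the integrable Manin-Radul equation used in [7], and $a=0$ gives the system of [9]. The third is the supersymmetric sine-Gordon system [16], with factors of $i$ absorbed:

$$\partial_+\partial_-u=-\sin u\cos u+\phi_+\phi_-\sin u\ ,\qquad\partial_\pm\phi_\mp=\pm\phi_\pm\cos u\ .\tag{4.3}$$

All three have the form (2.4), with $y$ as time in (4.1). They are dispersive, with $\Sigma$ given by $3p_y^2+4p_xp_t+p_x^4=0$, by $\omega=-k^3$, and by $p_+p_-=-1$, respectively.

One might hope to evade Theorem 1 by using $\partial_x^{-1}$, or by inverting a Miura map. We therefore allow a *non-local ansatz*. This is any rule that assigns to generic solutions (3.2) solutions (3.3) of (2.1), with fixed $A^0$, such that $A_I$ and $\psi_I$ depend only on the legs in $I$. That dependence may be arbitrary.

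**Theorem 2.** *For (4.1), for (4.2) with $a\ne0$, and for (4.3), there is no non-null reduction with a local or non-local ansatz in which $u$ is an observable. This holds for all $D$, $\Omega$ and $\mathfrak g$.*

*Proof.* Take fermionic legs 1 and 2, and a fixed generic bosonic leg 3. Both $(A,0)$ and $(A^0+E_3A_3,0)$ solve (2.1). By the proof of Lemma 2, they are related by gauge transformations with parameters proportional to $E_1E_2$. These leave $\psi$ unchanged, since each term of $\psi$ contains $E_1$ or $E_2$. We may therefore evaluate $U$ on

$$A=A^0+E_3A_3\ ,\qquad\psi=E_1(\psi_1+E_3\psi_{13})+E_2(\psi_2+E_3\psi_{23})\ .\tag{4.4}$$

No coefficient here depends on both fermionic legs. Since $U$ involves finitely many derivatives, the coefficients $u_{12}$ and $u_{123}$ in (3.2) must each have the form

$$\sum_{s=1}^r\alpha_s(p_1)\,\beta_s(p_2)\ ,\tag{4.5}$$

with $r$ independent of the momenta.

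Suppose a rational function of two variables has this form at generic points. As the second variable varies, the resulting functions of the first span a space of dimension at most $r$. Such a space has only finitely many poles in all. So no pole in the first variable can move with the second. We exhibit such a moving pole in each case, using unit amplitudes.

For (4.1), let $k_i$ and $l_i$ be the $x$- and $y$-momenta. The $E_1E_2$ term of the first equation gives

$$u_{12}=\frac{2k_1k_2(k_2-k_1)(k_1+k_2)^2}{k_1^2k_2^2(k_1+k_2)^2-(k_1l_2-k_2l_1)^2}\ .\tag{4.6}$$

At fixed generic $k_1$ and $k_2$, its poles in $l_1$ move with $l_2$.

For (4.2), the recursion gives

$$u_{12}=\frac{a(k_1-k_2)}{3k_1k_2}\ ,\qquad\phi_{i3}=\frac{(6-a)k_i+ak_3}{3k_ik_3(k_i+k_3)}\quad(i=1,2)\ ,\tag{4.7a}$$

$$u_{123}=\frac{(k_1+k_2+k_3)\big[6u_{12}+a(k_1+k_3-k_2)\phi_{13}-a(k_2+k_3-k_1)\phi_{23}\big]}{3(k_1+k_2)(k_1+k_3)(k_2+k_3)}\ .\tag{4.7b}$$

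It follows that

$$\lim_{k_2\to-k_1}(k_1+k_2)\,u_{123}=\frac{2ak_3\big[(a-6)k_3^2+3(4-a)k_1^2\big]}{9k_1(k_3^2-k_1^2)^2}\ ,\tag{4.8}$$

which vanishes identically only for $a=0$.

For (4.3), take $(p_+,p_-)=(k_i,-1/k_i)$, with fermionic polarizations $(\phi_+,\phi_-)=(k_i,1)$. The equations have no quadratic terms, and the cubic term $\phi_+\phi_-u$ gives

$$u_{123}=\frac{(k_2-k_1)k_1k_2k_3}{(k_1+k_2)(k_1+k_3)(k_2+k_3)}\ .\tag{4.9}$$

This again has a pole at $k_1=-k_2$. ∎

Every reduction from $D=2+2$ to three dimensions is non-null. Hence (4.1) is not generated from $D=2+2$ at all.

## 5. Null Reductions and Lax Pairs for Supersymmetric Korteweg-de Vries Equations

The KdV ansatz of [7] escapes Theorem 2 because $\partial_y=\partial_z=0$ is a null reduction. With an Abelian group, this reduction accommodates any system of conservation laws. The remaining question is whether a non-Abelian ansatz could transmit the integrable structure.

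After a reduction of (2.3) to two dimensions, linear combinations of the Lax operators at generic $\zeta$ give a zero-curvature pair

$$[\,\partial_x+X\,,\ \partial_t+T\,]=0\ ,\tag{5.1}$$

where $(x,t)$ now denote the reduced coordinates. The only exception is the opposite family of null planes, represented in the original coordinates by $\partial_t=\partial_z=0$. There one Lax operator contains no derivative, and arbitrary $A_x,A_y$ are self-dual when $A_t=A_z=0$.

We can treat (5.1) without assuming (2.6) or regularity at $w=0$. Write $u^{(j)}\equiv\partial_x^ju$, and similarly for $\phi$. A *domain* is a connected open set in the space of finitely many $u^{(j)}$, the others being unrestricted. Let $\mathcal K$ be the field of meromorphic functions on it that depend on finitely many $u^{(j)}$. The only elements of $\mathcal K$ annihilated by $\partial_x$ are the complex constants.

**Theorem 3.** *Let $X,T$ be $n\times n$ matrices whose entries are even polynomials in the $\phi^{(j)}$ over $\mathcal K$. Suppose (5.1) holds by virtue of (4.2) with $a\ne0$. Then, on some subdomain, a gauge transformation in $GL(n,\mathcal K)$ makes $\bar X$ and $\bar T$ triangular.*

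*Proof.* Choose the subdomain and the gauge so that $\bar X,\bar T$ are block triangular with as many diagonal blocks as possible. We show that every block has size one.

*Step 1: the bilinear equation.* Let $\bar\partial_t$ be the time derivative of the truncation of (4.2). The operators $\nabla_x\equiv\partial_x+{\rm ad}\bar X$ and $\nabla_t\equiv\bar\partial_t+{\rm ad}\bar T$ commute. Define

$$\Theta_j\equiv\sum_{i>j}(-\nabla_x)^{i-j-1}\frac{\partial\bar X}{\partial u^{(i)}}\ ,\qquad C\equiv\Theta_{-1}\ .\tag{5.2}$$

The matrix $C$ is the characteristic element [12]. For any even variation $\delta$ commuting with $\partial_x$, integration by parts gives

$$\delta\bar X=C\,\delta u+\nabla_x\sum_{j\ge0}\Theta_j\,\delta u^{(j)}\ .\tag{5.3}$$

Let $X_2$ be the part of $X$ bilinear in fermions, and let $\simeq$ mean equality modulo the image of $\nabla_x$. By (5.3) with $\delta u=-a\phi\phi''$, the bilinear part of (5.1) implies

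$$\nabla_tX_2-a\,C\,\phi\phi''\simeq0\ .\tag{5.4}$$

Put $b_j\equiv\phi^{(j)}\phi^{(j+1)}$. The $\partial_x^ib_j$ form a basis of the fermion bilinears, because their symbols $(k_1+k_2)^i(k_1k_2)^j(k_2-k_1)$ form a basis of the antisymmetric polynomials. So every matrix-valued bilinear is $\simeq$ to a unique finite sum $\sum Z_jb_j$, with the $Z_j$ in $\mathcal M\equiv{\rm Mat}_n(\mathcal K)$. From (4.2),

$$\bar\partial_tb_j=3\,\partial_xb_{j+1}-\partial_x^3b_j+\cdots\ .\tag{5.5}$$

The omitted terms carry at most $2j+2$ derivatives on the fermions, so they involve only $b_0,\dots,b_j$. If $X_2\simeq\sum_{j\le m}Z_jb_j$, then (5.4) becomes

$$-3(\nabla_xZ_m)\,b_{m+1}+\sum_{j\le m}Y_j\,b_j+a\,(\nabla_xC)\,b_0=0\ ,\tag{5.6}$$

where the $Y_j$ are $\mathcal K$-linear combinations of the $Z_i$ and their covariant derivatives.

*Step 2: the constraint on $C$.* Put $\mathcal N_0=0$, and let $\mathcal N_{i+1}$ be the $\mathcal K$-span of all $Z\in\mathcal M$ with $\nabla_xZ\in\mathcal N_i$. These spaces increase and are stable under $\nabla_x$ and $\nabla_t$. They stop at some $\mathcal N$, and $\nabla_x$ is injective on $\mathcal M/\mathcal N$.

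Carry out the computation (5.6) with coefficients in $\mathcal M/\mathcal N$. If $Z_m$ were the highest coefficient that is non-zero there, the $b_{m+1}$ term could not cancel. So all $Z_j$ vanish in the quotient. Since $a\ne0$, we conclude that $C\in\mathcal N$.

By construction, $\mathcal N$ has a composition series under $\nabla_x$ in which each factor is spanned by an element annihilated by $\nabla_x$. By the Jordan-Hölder theorem, every non-zero $\nabla_x$-subquotient of $\mathcal N$ contains a non-zero element annihilated by $\nabla_x$.

*Step 3: a diagonal block.* Fix a block of size $r$, and let $\pi$ take a block triangular matrix to the traceless part of this block. By maximality, the two operators of the block leave no proper non-zero subspace of $\mathcal K^r$ invariant.

We claim that $\nabla_x$ is injective on traceless $r\times r$ matrices. Its kernel is finite-dimensional over $\mathbb C$ and stable under $\nabla_t$. If non-zero, it contains some $Z\ne0$ with $\nabla_tZ=cZ$ and $c\in\mathbb C$. The kernel of $Z$ is invariant, so $Z$ is invertible. Its eigenvalues are constants, because $\nabla_xZ=0$. Then $0=\bar\partial_t\det Z=rc\det Z$ gives $c=0$. Each eigenspace of $Z$ is now invariant, so $Z$ is scalar. Being traceless, it is zero, a contradiction.

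The image under $\pi$ of the block triangular elements of $\mathcal N$ is a subquotient of $\mathcal N$. By Step 2 and the claim, this image is zero. Since $C$ is block triangular, $\pi C=0$.

*Step 4: the block is trivial.* Apply $\pi$ to (5.3) with $\delta=\partial_x$ and with $\delta=\bar\partial_t$. We have $\partial_x\bar X=\nabla_x\bar X$ and $\bar\partial_t\bar X=\nabla_x\bar T$, so injectivity gives

$$\pi\bar X=\sum_{j\ge0}\pi\Theta_j\,\partial_xu^{(j)}\ ,\qquad\pi\bar T=\sum_{j\ge0}\pi\Theta_j\,\bar\partial_tu^{(j)}\ .\tag{5.7}$$

For the one-form $\theta\equiv\sum_{j\ge0}\pi\Theta_j\,{\rm d}u^{(j)}$, eq. (5.3) reads ${\rm d}(\pi\bar X)=\nabla_x\theta$. Its exterior derivative is $\nabla_x({\rm d}\theta+\theta\wedge\theta)=0$. On two-forms $\nabla_x$ is injective, because it raises the highest index $j$ among the ${\rm d}u^{(j)}$ that occur. Hence $\theta$ is flat, and $\theta=h^{-1}{\rm d}h$ on a subdomain.

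By (5.7), the gauge transformation $h$ turns the block into a multiple of the identity. Maximality forces $r=1$. ∎

The diagonal entries of a triangular pair are simply conservation laws, and its linear problem is solved by quadratures. In particular, the Schrödinger spectral problem can never be the bosonic limit of such a pair. Triangularizing it would require $s\in\mathcal K$ with $s'+s^2=u+\zeta$, which the highest derivative in $s'$ rules out. The hypothesis $a\ne0$ is sharp, since (3.8) supplies this spectral problem for $a=0$.

## 6. Example of Non-Dispersive System

We finally show that a non-dispersive system can keep its back-reaction and its Lax pair with an ordinary gauge group. Consider the $N=(1,1)$ principal chiral model for $G\in GL(n)$, with anticommuting supercharges obeying $Q_\pm^2=\partial_\pm$. Put

$$\phi_\pm\equiv\tfrac12G^{-1}Q_\pm G\ ,\quad j_\pm\equiv\tfrac12G^{-1}\partial_\pm G\ ,\quad h_\pm\equiv\phi_\pm^2\ ,\quad c_\pm\equiv j_\pm-h_\pm\ .\tag{6.1}$$

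Then $Q_\pm\phi_\pm=j_\pm-2h_\pm$, and the field equation is $Q_+\phi_-=Q_-\phi_+=-\{\phi_+,\phi_-\}$. The operators $\mathcal Q_\pm\equiv Q_\pm+(1+\lambda^{\pm1})\phi_\pm$ therefore anticommute. Their squares form the known Lax pair [17],

$$L_\pm=\partial_\pm+c_\pm+\lambda^{\pm1}j_\pm+\lambda^{\pm2}h_\pm\ .\tag{6.2}$$

With $\nabla_\pm\equiv\partial_\pm+{\rm ad}\,c_\pm$, the component equations are

$$\nabla_\mp\phi_\pm=0\ ,\qquad\nabla_\mp j_\pm=[h_\pm,j_\mp]\ .\tag{6.3}$$

Here $\Sigma$ consists of the two lines $p_+p_-=0$.

We use the non-null reduction $\partial_y=\partial_t=0$, $\partial_x=\partial_+$, $\partial_z=\partial_-$, with gauge group $GL(2n)$. Tensor products being understood, and with $\Xi_\pm\equiv\sigma_\pm\phi_\pm$, our ansatz is

$$A_x=c_++\sigma_-j_+\ ,\quad A_y=h_++\sigma_+j_+\ ,\quad A_z=c_-+\sigma_+j_-\ ,\quad A_t=-h_--\sigma_-j_-\ ,\tag{6.4a}$$

$$\psi^+_y=D_x\Xi_+\ ,\quad\psi^+_z=-D_t\Xi_+\ ,\quad\psi^-_x=D_y\Xi_-\ ,\quad\psi^-_t=-D_z\Xi_-\ .\tag{6.4b}$$

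The superscripts label the two spinor components of $\psi_\mu$, and all components not listed vanish.

**Theorem 4.** *Wherever $j_\pm$ are invertible, the self-duality conditions (2.3) for (6.4) are equivalent to (6.3). On shell, $\psi^\pm_\mu=Q_\pm A_\mu$ up to a nilpotent fermionic transformation.*

*Proof.* In (6.2), replace $\lambda$ by the familiar cyclic matrix $\sigma_-+\zeta\sigma_+$, whose inverse is $\sigma_++\zeta^{-1}\sigma_-$. This gives

$$L_+=D_x+\zeta D_y\ ,\qquad L_-=D_z-\zeta^{-1}D_t\ .\tag{6.5}$$

The cyclic matrix has eigenvalues $\pm\sqrt\zeta$. So $F$ is self-dual if and only if $[L_+,L_-]=0$ for all $\lambda$.

The coefficients of $\lambda^{\pm1}$ in this commutator give the second equations in (6.3). Those of $\lambda^{\pm2}$ give $\nabla_\mp h_\pm=0$, which follow from the first equations. The constant coefficient then vanishes too, because $L_\pm=\partial_\pm$ at $\lambda=-1$.

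Now let $F$ be self-dual, so that $D_zD_x+D_yD_t=D_xD_z+D_tD_y$. From (6.4a),

$$D_y\Xi_+=D_t\Xi_-=0\ ,\qquad D_z\Xi_+=\sigma_+\nabla_-\phi_+\ ,\qquad D_x\Xi_-=\sigma_-\nabla_+\phi_-\ .\tag{6.6}$$

The conditions $R^+_{xt}=R^-_{yz}=0$ hold trivially, and $R^\pm_{zx}=R^\pm_{ty}$ follow from $F_{xt}=F_{yz}=0$. The remaining components are

$$R^+_{yz}=-D_x(\sigma_+\nabla_-\phi_+)\ ,\qquad R^-_{xt}=-D_z(\sigma_-\nabla_+\phi_-)\ .\tag{6.7}$$

Among their diagonal blocks are $-j_+\nabla_-\phi_+$ and $-j_-\nabla_+\phi_-$. For invertible $j_\pm$, they therefore vanish exactly when $\nabla_\mp\phi_\pm=0$.

On shell, $\mathcal Q_\pm$ commutes with each operator $L$ in (6.2). Thus $Q_\pm L=[L,(1+\lambda^{\pm1})\phi_\pm]$. Replacing $\lambda$ as before, and using (6.5) and (6.6), we find

$$Q_\pm A_\mu=\psi^\pm_\mu+D_\mu\big[(1+\sigma_\mp)\phi_\pm\big]\ .\tag{6.8}$$

The last term is a $\delta_N$ transformation. ∎

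In this example the global conjugation symmetry of (6.3) lies inside the gauge group, so observables give only its invariants. One of them is

$${\rm tr}(A_y^2A_t)=-{\rm tr}\big(\{h_+,j_+\}\,j_-\big)-2\,{\rm tr}(h_+^2h_-)\ .\tag{6.9}$$

For $n\ge2$ this is non-zero, although it vanishes at $\phi_\pm=0$. So the decoupling property (3.6) fails without the dispersive hypothesis.

## 7. Concluding Remarks

We have determined which dispersive supersymmetric systems are generated, with their supersymmetry inherited, by non-null reductions of the system of [7]. There are four consequences for the conjecture made there.

First, the conjecture holds for the tangent extension of every bosonic reduction, and Theorem 1 shows that these exhaust the dispersive, non-null case. Second, non-null reductions cannot give the supersymmetric KP, KdV or sine-Gordon equations. Larger gauge groups, non-local ansätze, and passage to 7D, 8D or beyond do not change this. Third, the null reduction of [7] reaches supersymmetric KdV, but no local ansatz with an ordinary matrix group gives it the Schrödinger spectral problem. This explains the odd generators in the known matrix formulations [5][13]. Fourth, the parent theory does contain an interacting Lorentz-invariant $N=(1,1)$ model with back-reaction, whose two supersymmetries are carried by the two spinor components of $\psi_\mu$.

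Our results concern translational reductions and finite-dimensional gauge algebras, as in the examples of [7]. We have not classified non-dispersive systems or general null reductions.
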